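\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hp}{\hat\psi}
\newtheorem{result}{Result}
\renewcommand{\thesubsection}{\arabic{subsection}}

\title{The Born Rule in Unitary Models of Mangled Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanson's mangled worlds model obtains an approximate Born rule by counting
worlds, after postulating an absorbing cutoff that tracks the median of
measure. Here interference is instead calculated, in random unitary models
where a decoherence event splits a world only if the rest of the state does not
swamp its outcomes. Small worlds then split at a rate proportional to their
measure, and the fraction of worlds at time $t$ that record an outcome
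converges almost surely to its exact Born weight. The same limit holds for any
power law threshold, and for a whole interval of drift speeds of the mangling
region. An explicit error bound is also proved when the dynamics is one fixed
random unitary.
\end{abstract}

\subsection{Introduction}

If every outcome of a measurement occurs \cite{everett}, it is natural to seek
probabilities by counting worlds. But when all worlds split alike, their number
ignores their measure, and the count contradicts the Born rule \cite{graham}.

Hanson suggested that residual interference repairs the count by mangling small
worlds \cite{hanson1}. He modeled log measure by drift and diffusion above an
absorbing boundary, and found the Born rule up to an error function correction
\cite{hanson2}. The boundary, and its crucial position near the median of
measure, were conjectured rather than obtained from a quantum evolution.

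Other counting arguments alter the dynamics. Weissman used nonlinear branching
to make worlds similar in size \cite{weissman}, and Buniy, Hsu and Zee imposed
a minimum norm \cite{buniy}. Weidner obtained exact Born limits, for discrete
as well as continuous branching, from a modified Schr\"odinger equation that
deletes small branches \cite{weidner}. Saunders keeps unitarity, but defines
branches to have equal measure \cite{saunders}. Strasberg and coauthors found
numerically that unitary evolution makes long non-Born histories recohere. They
noted the resemblance to mangling, and left a derivation of the Born rule open
\cite{strasberg1,strasberg2}.

This paper derives exact Born weights by counting worlds in unitary models,
without deleting any branch or postulating a cutoff location. The interference
suffered by each event is computed from the state vector. An event that is
swamped leaves no record, and so does not split its world. This rule is an
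assumption, and it replaces Hanson's absorption. The idea of extending a
history only when it passes a consistency test is due to Kent and McElwaine
\cite{kent,mcelwaine}, who used it for set selection. The observation that
conserving measure while equalizing sizes gives Born counts is Weissman's. What
is new is that ordinary interference supplies the equalizing mechanism.

Result~1 gives the Born limit with an error bound, in every dimension $D\ge3$
and for any Hamiltonian, when decoherence events are randomly oriented.
Result~2 shows that this limit does not depend on the threshold exponent or on
a special drift speed. Result~3 treats a single unitary and a single projector
used at every step, and shows that the counted worlds then have distinct
records.

\subsection{The Splitting of Worlds}

Let a unit vector $\Psi\in\mathbb{C}^D$, $D\ge3$, evolve unitarily. The worlds
at a given time are finitely many nonzero vectors $\psi_i$, with measures
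$m_i=\|\psi_i\|^2$, such that
\begin{equation}
 \sum_i\psi_i=\Psi,\qquad \sum_i m_i=1 . \label{sums}
\end{equation}
Each world evolves by the same unitary as $\Psi$. A decoherence event for a
world $\psi$ of measure $m$ is a projector $P$, which offers to replace $\psi$
by the children $P\psi$ and $(1-P)\psi$. These have measures $Fm$ and $(1-F)m$,
where $F=\me{\hp}{P}{\hp}$ and $\hp=\psi/\sqrt m$. A split preserves both sums
in equation~\ref{sums} and has no effect on $\Psi$.

The children span a plane containing $\hp$. A split thus opens exactly one new
direction,
\[ v=\frac{(P-F)\hp}{\sqrt{F(1-F)}} , \]
which is a unit vector orthogonal to $\hp$.

Until section~\ref{fixed}, assume that each world meets events at the times of
its own Poisson process of rate one. The rank $d\in\{1,\dots,D-1\}$ of an event
may depend on the world and on the whole past. Given the rank and the past, the
orientation of $P$ is uniformly (Haar) random, so $F$ has the beta law with
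parameters $d$ and $D-d$. Let $h(F)=-F\ln F-(1-F)\ln(1-F)$, and define
\[ \eta=\min_d \E\,h(F)>0,\qquad \kappa=\min_d \E\,2F(1-F)>0, \]
with minima over the ranks that can occur. The symbols $\Pr$ and $\E$ refer to
the choice of dynamics. They do not assign probabilities to measurement
outcomes, all of which occur.

\subsection{The Mangling of Events}

Write $\Psi=\ip{\hp}{\Psi}\hp+\phi$. The vector $\phi$ is the part of the state
foreign to our world. Let $\chi$ be the unit vector along it, or any unit
vector orthogonal to $\psi$ if $\phi=0$. The part of $\phi$ lying in the plane
of the children is $\ip{v}{\phi}v$. This is added to the amplitudes of the two
outcomes, and it swamps them if its length is large compared with $\sqrt m$.

Fix a tolerance $0<\delta\le1$, and call the event \emph{unmangled} if
\begin{equation}
 |\ip{v}{\chi}|^2\le\delta^2 m . \label{test}
\end{equation}
Since $\|\phi\|\le1$, the off-diagonal term of an unmangled event obeys
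\[ |\me{\psi}{P}{\phi}|=\sqrt{mF(1-F)}\,|\ip{v}{\phi}|
   \le\delta\sqrt{Fm\cdot(1-F)m} . \]
So, as in Hanson's proposal, an off-diagonal term involving a large world is
compared with the diagonal terms of a small one. Here the large world is all
the rest of the state.

The chance of passing this test can be found exactly. Conjugation by a unitary
that fixes $\hp$ preserves the law of $P$, leaves $F$ unchanged, and rotates
$v$. Hence, given $F$, the vector $v$ is uniform on the unit sphere of a space
of complex dimension $D-1$. It follows that $|\ip{v}{\chi}|^2$ has the beta law
with parameters $1$ and $D-2$. Independently of $F$, an event is therefore
unmangled with probability
\begin{equation}
 r(m)=1-(1-\delta^2m)^{D-2} . \label{rate}
\end{equation}
The rank, the Hamiltonian and the other worlds have dropped out. Put
$\lambda=\delta^2(D-2)$. From
$\lambda m/(1+\lambda m)\le1-e^{-\lambda m}\le r(m)\le\lambda m$ we get
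\begin{equation}
 0\le\lambda m-r(m)\le\lambda m\,r(m) . \label{key}
\end{equation}
The same inequalities hold with $1-e^{-\lambda m}$ in place of $r(m)$.

Thus a mangling region does appear, near $m=1/\lambda$, but it does not follow
the median of measure. Indeed, suppose that a mangled event destroyed its
world. The means $a_j=\E\sum_i m_i^j$ over surviving worlds would obey
\[ \dot a_2\le-\kappa a_2,\qquad \dot a_1\le-a_1+\lambda a_2,\qquad
   \dot a_0\le-a_0+2\lambda a_1 . \]
All three would decay exponentially, leaving no worlds to count at late times.

Hanson also allowed that mangling might leave observers with the memories of a
larger world, instead of destroying them. Let us adopt a version of this second
possibility. \emph{An unmangled event splits its world. A mangled event leaves
no record, and its two outcomes continue to count as the one parent world.}
Then equation~\ref{sums} always holds, and every event in the history of every
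world has passed the test.

\subsection{Solving the Splitting Model} \label{solve}

Call a set of worlds at time zero, together with their descendants, a
\emph{family}. Its total measure $q$ is constant. Let $N(t)$ be its number of
worlds at time $t$. By equation~\ref{rate}, with sums taken over the family,
\[ N(t)=N(0)+A(t)+M(t),\qquad A(t)=\int_0^t\sum_i r(m_i)\,ds , \]
where $M$ is the martingale of a counting process, so that
$\E M(t)^2=\E A(t)$. By equation~\ref{key}, the shortfall
$\Delta(t)=\lambda qt-A(t)$ is nondecreasing and satisfies
\begin{equation}
 0\le\Delta(t)\le\lambda\int_0^t\sum_i m_i\,r(m_i)\,ds . \label{short}
\end{equation}
In particular $\E N(t)\le N(0)+\lambda qt$ and $\E M(t)^2\le\lambda qt$.

The integral in equation~\ref{short} is controlled by the entropy
$S=-\sum_i(m_i/q)\ln(m_i/q)$, which lies between $0$ and $\ln N$. A split of
world $i$ raises $S$ by $(m_i/q)h(F)$, and $F$ is independent of whether the
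split occurs. Using Jensen's inequality,
\begin{equation}
 \frac{\eta}{q}\,\E\int_0^t\sum_i m_i\,r(m_i)\,ds\le\E S(t)
 \le\ln\big(N(0)+\lambda qt\big) . \label{entropy}
\end{equation}
So $\E\Delta(t)$ grows only logarithmically. Together with Doob's inequality,
this gives
\[ \sum_{j\ge0}2^{-j}\,\E\Big[\Delta(2^j)+\sup_{s\le2^j}|M(s)|\Big]<\infty . \]
Hence $\Delta(t)/t$ and $M(t)/t$ tend to zero almost surely. The argument can
be restarted at the birth of any world, and only countably many worlds are
born. We have proved the following.

\begin{result}
For every $D\ge3$, every family and every $t\ge0$,
\begin{equation}
 \E\big|N(t)-N(0)-\lambda qt\big|
 \le\frac{\lambda q}{\eta}\ln\big(N(0)+\lambda qt\big)+\sqrt{\lambda qt} .
 \label{main}
\end{equation}
Almost surely $N(t)/t\to\lambda q$. Almost surely, for every world that is ever
formed, the fraction of all worlds at time $t$ that descend from it converges
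to its measure.
\end{result}

The test applies to one event at a time, so let us also check how interference
accumulates. Its total is $I=\sum_i|\ip{\hp_i}{\Psi-\psi_i}|^2$, summed over
all worlds. The normalized children and the pair $\hp,v$ are orthonormal bases
of the same plane. A split therefore raises $I$ by exactly
$|\ip{v}{\phi}|^2\le\delta^2m$. Equation~\ref{entropy} with $q=1$ gives
\[ \E I(t)\le I(0)+\frac{\delta^2}{\eta}\ln\big(N(0)+\lambda t\big) . \]

\subsection{Other Thresholds and a Drifting Mangling Region}

One might suspect that the Born exponent was inserted by the first power of $m$
in equation~\ref{test}. One might also want the mangling region to drift and
the number of worlds to grow exponentially, as they do in Hanson's model. Let
us treat these variations in turn. In both, the fractions $F$ will be
independent with a common law.

We use a comparison. Draw the whole binary tree of fractions in advance. Give
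each node its own Poisson process of event times, each time carrying a uniform
mark in $[0,1]$. A node splits at the first event after its birth whose mark is
below its splitting probability. By induction on generations, raising these
probabilities delays no split, and so cannot lower $N(t)$. Also, the sum of
squared measures in generation $g$ has mean at most $(1-\kappa)^g$, and every
node eventually splits. So the largest measure tends to zero almost surely.

First fix $D$ and $d$, and replace $m$ by $m^\alpha$ in equation~\ref{test},
for any $\alpha>0$. Given $\xi>0$, all splitting rates eventually lie between
$(1-\xi)\lambda m^\alpha$ and $\lambda m^\alpha$. Power law splitting was
studied by Filippov \cite{filippov} and by Brennan and Durrett \cite{bd}. The
latter proved that if a unit mass breaks up with each piece splitting in two at
rate $m^\alpha$, then $t^{-1/\alpha}$ times the number of pieces converges
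almost surely to a constant $K_\alpha\in(0,\infty)$. We need this only for
fractions with a fixed beta law. By scaling, an initial mass $m_i$ with rates
$\ell m^\alpha$ gives asymptotically $K_\alpha m_i(\ell t)^{1/\alpha}$ pieces.
Summing over the family, comparing, and letting $\xi\to0$, we find
\begin{equation}
 N(t)/(\lambda t)^{1/\alpha}\to K_\alpha\,q\qquad\mbox{almost surely.}
 \label{alpha}
\end{equation}

Now return to $\alpha=1$, and let the state and the events occupy nested spaces
of dimension $D(t)\sim D_0e^{ct}$. The mangling region then drifts downward in
log measure at speed $c$. Let each rank be uniform on $\{1,\dots,D(t)-1\}$.
Averaging the beta densities shows that $F$ is uniform on $(0,1)$ in every
dimension. Without mangling, the median of measure would drift downward at
asymptotic speed $\E h(F)=1/2$. Assume $0<c<1/2$.

Consider first the splitting probability $1-e^{-x}$, where $x=\ell e^{ct}m$ and
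$\ell$ is a constant. Following a standard method \cite{bertoin}, tag one line
of descent by choosing each child with probability equal to its fraction. This
is only a device for evaluating sums. The tagged value $x_t$ is a Markov
process with generator
\[ \mathcal Lf(x)=cxf'(x)+(1-e^{-x})\int_0^1\big[f(Fx)-f(x)\big]\,2F\,dF , \]
which does not involve $\ell$. For $\theta>-2$,
\[ \mathcal Lx^\theta=\theta\Big(c-\frac{1-e^{-x}}{2+\theta}\Big)x^\theta . \]
Choose $b>0$ with $c<1/(2+b)$, and put $W=x^{-3/2}+x^b$. Examining $x\to0$ and
$x\to\infty$ gives $\mathcal LW\le-aW+C$ for some $a,C>0$. Thus
$\limsup_t\E W(x_t)\le C/a$ from every starting point. Next, start anywhere in
a compact interval $[x_-,x_+]\subset(0,\infty)$. Paths with exactly one event
in unit time give $x_1$ a density of at least
$e^{-1}(1-e^{-x_-})\,2y/(e^cx_+)^2$ at each $y\in(0,x_-)$.

Harris's theorem \cite{hairer} says that such a drift bound, together with a
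common minorizing measure on each sublevel set of $W$, gives the unit time
chain a unique stationary law $\pi$. Moreover $\pi(W)<\infty$, and expectations
converge to those under $\pi$ uniformly over $|f|\le1+W$. Uniqueness makes
$\pi$ stationary at all times, and the drift bound then extends the convergence
to noninteger times. Since $1/x\le W$, we have
$\E[1/x_t]\to K'_c\in(0,\infty)$, where $K'_c$ depends only on $c$.

Condition on the worlds at a time $s$, and let $N_i(t)$ count the descendants
of world $i$. A descendant of measure $m$ is tagged with probability $m/m_i$,
so
\[ Z_i(t)\equiv\frac{N_i(t)}{\ell e^{ct}}
   =m_i\,\E\big[1/x_t\mid\mbox{all splits}\big] . \]
Hence $\E Z_i\to K'_cm_i$, and Jensen's inequality gives
$\limsup_t\E Z_i^{3/2}\le(C/a)m_i^{3/2}$. The $Z_i$ are independent. For
independent centered variables,
$\E|\sum X_i|^{3/2}\le2\sum\E|X_i|^{3/2}$ \cite{vbe}. Therefore
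\[ \limsup_{t\to\infty}\E\Big|\sum_iZ_i(t)-K'_cq\Big|^{3/2}
   \le C'\sum_im_i^{3/2}\le C'\max_i\sqrt{m_i} , \]
and the right side tends to zero as $s\to\infty$. Once $s$ is large and all
measures are small, the true probability in equation~\ref{rate} stays between
those with $\ell=(1\pm\xi)\delta^2D_0$. Comparing from time $s$ onward, and
letting $s\to\infty$ and then $\xi\to0$, gives
\begin{equation}
 N(t)/\big(\delta^2D(t)\big)\to K'_c\,q\qquad\mbox{in probability.}
 \label{drift}
\end{equation}
The constants in equations~\ref{alpha} and~\ref{drift} cancel from ratios of
counts.

\begin{result}
The fraction of worlds in a family converges to its measure $q$ in both of the
following cases.
\begin{itemize}
\item[(a)] The dimension and rank are fixed, and the threshold is
$\delta^2m^\alpha$ for any $\alpha>0$. Convergence is almost sure.
\item[(b)] The ranks are uniform, the threshold is $\delta^2m$, and the
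mangling region drifts at any positive speed below that of the median of
measure. Convergence is in probability.
\end{itemize}
\end{result}

The first power of $q$ thus comes from the conservation of measure in a split,
and not from the exponent in the test.

\subsection{Solving a Model with Fixed Dynamics} \label{fixed}

So far each event has brought fresh randomness. Now choose one Haar random
unitary $U$ and keep it forever, so that the Hamiltonian is independent of
time. Fix one projector $P$ of rank $pD$. At each step $t=1,2,\dots$, apply $U$
to every world, and then test the event $P$ in every world by
equation~\ref{test}. (There is no split if $F\in\{0,1\}$.) The initial worlds
are two or more orthogonal vectors $\psi_k$, with fixed measures $q_k>0$. They
and $P$ are chosen independently of $U$. Let $N_k(T)$ count the descendants of
$\psi_k$ after $T$ steps.

Fix $\beta,p_*>0$, let $D$ be large, and assume
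\begin{equation}
 p_*\le p\le1-p_*,\qquad \lambda\ge D^\beta,\qquad \ln D\le T\le D^\nu ,
 \label{regime}
\end{equation}
where $\nu>0$ is small enough in terms of $\beta$. Constants may depend on
$\beta$, $p_*$ and the $q_k$. Put $\epsilon=D^{-1/2}$, and write $O^*(y)$ for a
quantity bounded by a constant times $y$ times a fixed power of $T$. Since
$\nu$ is small, $O^*(\epsilon)$ and $O^*(\lambda^{-1/4})$ tend to zero. Call a
quantity \emph{negligible} if it is $O(e^{-c_0T^2})$ for some $c_0>0$. It
remains so when multiplied by $9^T$ or by a power of $D$.

The tests in different worlds and at different times are now dependent. We will
show that they are nearly independent in pairs, which is enough to repeat the
argument of section~\ref{solve}.

\paragraph{Revealing the unitary.}
Put $(P_0,P_1,P_2)=(1,P,1-P)$ and $(p_0,p_1,p_2)=(1,p,1-p)$. Label each
possible world at time $s$ by a word $\omega=(k,a_1,\dots,a_s)$, with vector
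$P_{a_s}U\cdots P_{a_1}U\psi_k$. The letter $0$ marks a step without a split.
Call two words \emph{separated} if they have different $k$, or if their first
differing letters are $1$ and $2$. Distinct worlds that are actually present at
one time have separated words.

Fix $t\le T+1$ and two separated words $\omega,\omega'$ for time $t-1$. Let
$\hp_s,\hp'_s$ be the normalized vectors of their prefixes at time $s$, with
measures $m_s,m'_s$, and let $\Psi_s=U^s\Psi_0$. We reveal $U$ in stages
$s=1,\dots,t$. At stage $s$, orthonormalize $\hp_{s-1},\hp'_{s-1},\Psi_{s-1}$,
in that order, against all earlier inputs. This gives new inputs
$e_{3s-2},e_{3s-1},e_{3s}$. If a vector is already in the span, use any new
orthogonal unit vector, chosen by a fixed rule. Then reveal the outputs
$f_j=Ue_j$ one at a time.

The inputs of a stage depend only on the outputs of earlier stages. By
invariance of Haar measure, each $f_j$ is therefore uniform on the unit sphere
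orthogonal to $f_1,\dots,f_{j-1}$, given those vectors. For a uniform unit
vector in $\mathbb{C}^n$, a real function with bounded Lipschitz constant
differs from its mean by more than $y$ with probability at most $2e^{-c_0ny^2}$
\cite{ledoux}. Apply this to each output in turn, noting that the conditional
mean of $\me{f_j}{P}{f_j}$ is $p+O(T/D)$. Except with negligible probability,
\begin{equation}
 |\me{f_j}{P}{f_l}-p\,\delta_{jl}|\le2T\epsilon,\qquad
 |\me{e_j}{P_a}{f_l}|\le T\epsilon . \label{good}
\end{equation}
The first bound holds for all $j,l$, and the second whenever $j$ belongs to a
stage no later than that of $l$. There are $O(9^T)$ pairs of words, so the
total probability of these exceptions is negligible.

The first bound implies that, for $y,y'$ in the span of inputs whose outputs
have been revealed,
\begin{equation}
 \me{Uy}{P_a}{Uy'}=p_a\ip{y}{y'}+O^*(\epsilon)\,\|y\|\,\|y'\| . \label{iso}
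\end{equation}
In particular every fraction is $F=p+O^*(\epsilon)$. Let $\Pi_s$ project onto
the inputs of the first $s$ stages. We claim that, for $s\le t-1$,
\begin{align}
 \ip{\hp_s}{\hp'_s}&=O^*(\epsilon)
   &&\mbox{once the words have separated}, \label{e1}\\
 \ip{\hp_s}{\Psi_s}&=\sqrt{m_s}+O^*(\epsilon)
   &&\mbox{and likewise for }\hp'_s, \label{e2}\\
 \|\Pi_sy\|&=O^*(\epsilon)
   &&\mbox{for }y=\hp_s,\ \hp'_s,\ \Psi_s . \label{e3}
\end{align}
Each error starts at zero. It suffices to check that one step multiplies it by
at most $1+O^*(\epsilon)$ and adds $O^*(\epsilon)$. For equation~\ref{e1}, this
follows from equation~\ref{iso}, because $P_aP_{a'}$ is either zero or some
$P_b$ with $p_b\le\sqrt{p_ap_{a'}}$. For equation~\ref{e2}, both the overlap
and $\sqrt{m_s}$ are multiplied by $\sqrt{p_a}$, up to an added
$O^*(\epsilon)$. For equation~\ref{e3}, write the previous unit vector as
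$y_0+y_1$, where $y_0$ is its projection under $\Pi_{s-1}$ and $y_1$ lies in
the span of the stage $s$ inputs. Equation~\ref{iso} gives
$\|P_aUy_0\|\le(\sqrt{p_a}+O^*(\epsilon))\|y_0\|$. The second bound in
equation~\ref{good} gives $\|\Pi_sP_aUy_1\|=O^*(\epsilon)$. Dividing by the
norm $\sqrt{p_a}+O^*(\epsilon)$ completes the check.

\paragraph{Testing two worlds.}
For the test of word $\omega$ at step $t$, define
\[ \zeta=\sqrt{D-2}\,\ip{v}{\chi},\qquad
   X_\omega=\mathbf 1\{|\zeta|^2\le\lambda m_\omega\},\qquad
   r_\omega=1-e^{-\lambda m_\omega} . \]
Here $\phi\ne0$ by equation~\ref{e2}, and $U^{-1}\chi$ is orthogonal to
$\hp_{t-1}$ and lies in the span of the inputs. By equation~\ref{iso},
$|\zeta|^2\le L$ for some fixed $L=O^*(1)$, which we take to be at least $T^2$.
Call $\omega$ \emph{large} if $\lambda m_\omega>L$, and \emph{small} otherwise.
For large words $1-r_\omega$ is negligible, and $X_\omega=1$ outside an event
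of negligible probability.

Suppose both words are small. Condition on
$\mathcal F=(f_1,\dots,f_{3t-1})$, and assume equation~\ref{good} for these
outputs only. This fixes both measures, both directions $v,v'$, and whether the
two words are actual worlds at time $t-1$. The last output $f=f_{3t}$ is still
uniform on a sphere of complex dimension $n=D-3t+1$.

Write $\Psi_{t-1}=y+\sigma e_{3t}$, with $y$ in the span of the other inputs.
By equations~\ref{e1} and~\ref{e3}, the inputs $e_{3t-2},e_{3t-1}$ are within
$O^*(\epsilon)$ of $\hp_{t-1},\hp'_{t-1}$. Since the words are small and
$\epsilon\le\lambda^{-1/2}$, equations~\ref{e2} and~\ref{e3} give
$\|y\|=O^*(\lambda^{-1/2})$. They also show that $\sigma$, $\|\phi\|$ and
$\|\phi'\|$ are all $1-O^*(1/\lambda)$. By equations~\ref{iso} and~\ref{e1},
the projections of $v,v'$ on the span of $\mathcal F$ have norm
$O^*(\epsilon)$, and $\ip{v}{v'}=O^*(\epsilon)$. Now
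\[ \zeta=\frac{\sqrt{D-2}}{\|\phi\|}\big(\sigma\ip{v}{f}+\ip{v}{Uy}\big), \]
and similarly for $\zeta'$. So $(\zeta,\zeta')$ has the conditional law of
$Bz+z_0$, where $\|B-1\|$ and $|z_0|$ are $O^*(\lambda^{-1/2})$, and
$z/\sqrt n$ consists of two coordinates of a uniform unit vector in
$\mathbb{C}^n$. The density of $z$ is
\[ \frac{(n-1)(n-2)}{\pi^2n^2}\Big(1-\frac{|z|^2}{n}\Big)^{n-3} . \]
On the region $|\zeta|^2,|\zeta'|^2\le L$, the density of $(\zeta,\zeta')$ is
therefore $\pi^{-2}e^{-|\zeta|^2-|\zeta'|^2}(1+O^*(\lambda^{-1/2}))$. The
marginals are treated in the same way, using the one coordinate density
$\frac{n-1}{\pi n}(1-|z|^2/n)^{n-2}$. Integrating over discs,
\begin{align}
 \E[X_\omega X_{\omega'}\mid\mathcal F]
   &=r_\omega r_{\omega'}\big(1+O^*(\lambda^{-1/2})\big), \label{two}\\
 \E[X_\omega\mid\mathcal F]&=r_\omega\big(1+O^*(\lambda^{-1/2})\big).
   \label{one}
\end{align}
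These are relative errors, so they apply however small the worlds are.
Equation~\ref{one} also holds for a single small word, by the same argument
with two inputs per stage.

\paragraph{Counting.}
Let sums run over the actual descendants of $\psi_k$ just before step $t$. Then
$\sum r_\omega\le\lambda$. Expand the square of $\sum(X_\omega-r_\omega)$ over
small worlds, and condition each term on its own $\mathcal F$. By
equations~\ref{two} and~\ref{one}, the diagonal terms contribute $O(\lambda)$
to the mean, and the others contribute $O^*(\lambda^{3/2})$. Large worlds and
failures of equation~\ref{good} contribute negligibly. Thus
\begin{equation}
 \E\Big|\sum X_\omega-\sum r_\omega\Big|=O^*(\lambda^{3/4}) . \label{fluct}
\end{equation}
In particular $\E N_k(T)=O(\lambda T)$. Equations~\ref{key} and~\ref{one} give,
up to a negligible term,
\begin{equation}
 \E\Big|\lambda q_k-\sum r_\omega\Big|\le\lambda\,\E\sum m_\omega r_\omega
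 \le2\lambda\,\E\sum m_\omega X_\omega . \label{bias}
\end{equation}
Except with negligible probability, every split has $h(F)\ge h(p_*/2)$. The
entropy argument then bounds the sum of $m_\omega X_\omega$ over all $T$ steps
by $\ln N_k(T)/h(p_*/2)$, whose mean is $O(\ln D)$. Each split adds one world.
Summing equations~\ref{fluct} and~\ref{bias} over $t$ therefore gives
\[ \E|N_k(T)-\lambda q_kT|\le1+O(\lambda\ln D)+O^*(\lambda^{3/4})
   =O(\lambda\ln D) . \]

\paragraph{Records.}
Let $\Phi$ be the matrix whose columns are all $N$ normalized worlds at time
$T$, and let $\Gamma=\Phi^\dagger\Phi$. By equation~\ref{e1}, its off-diagonal
entries are $O^*(\epsilon)$, except with negligible probability. Suppose
$\delta\le D^{-\beta}$. By Markov's inequality, $N\le\lambda TD^{\beta/2}\le D$
with probability $1-O(D^{-\beta/2})$. We can then write $\Phi=V\Gamma^{1/2}$,
where $V$ has orthonormal columns. Since $(\sqrt x-1)^2\le(x-1)^2$ for $x\ge0$,
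the squared distance between the $i$th columns of $\Phi$ and $V$ is
\[ \big[(\Gamma^{1/2}-1)^2\big]_{ii}\le\big[(\Gamma-1)^2\big]_{ii}
   =O^*(N/D)=O^*(\delta^2D^{\beta/2})\le D^{-\beta} . \]

\begin{result}
For one Haar random unitary and one fixed projector, under
conditions~\ref{regime},
\[ \E\left|\frac{N_k(T)}{\lambda T}-q_k\right|\le C\,\frac{\ln D}{T} . \]
Hence the fraction of worlds with outcome $k$ tends to $q_k$ in probability as
$D$ and $T/\ln D$ tend to infinity. If also $\delta\le D^{-\beta}$, then with
probability $1-O(D^{-\beta/2})$ there are orthonormal record vectors, one for
each world, each within $D^{-\beta/2}$ of that normalized world.
\end{result}

\subsection{Born Rule Accuracy}

Let us apply Result~1 to the experiment considered in \cite{hanson2}. After any
amount of background splitting, bring in a fresh system in the state
$\sum_jc_j|j\rangle$, and split each world $\psi$ into the vectors
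$\psi\otimes c_j|j\rangle$. This measurement is never mangled, because the
foreign part of the state is orthogonal to all of these children. Let $D$ be
the dimension of the enlarged space, and measure time from the experiment. An
outcome consisting of $G$ values of $j$, each with $|c_j|^2=F$, defines a
family of measure $q=FG$. This number is arbitrary, and is unrelated to the
ranks of the background events.

Hanson found that the count for such an outcome differs from its Born value by
the factor
\[ \gamma=\mathrm{erfc}\Big(\frac{-\ln F}{\sqrt{2wt_1}}\Big), \]
where $wt_1$ is the variance of log measure built up before the experiment. The
deviation is of order $(wt_1)^{-1/2}$, and no amount of later waiting removes
it. Here the corresponding factor is $\gamma(t)=N(t)/(\lambda qt)$, where
$\lambda t$ is the asymptotic number of all worlds. Equation~\ref{main} gives
\[ \E|\gamma(t)-1|\le\frac{\ln(N(0)+\lambda qt)}{\eta t}
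   +\frac{1}{\sqrt{\lambda qt}}+\frac{N(0)}{\lambda qt} . \]
The middle term is a fluctuation of mean zero, so the bias is $O(\ln t/t)$.
Moreover $\gamma(t)\to1$ almost surely, even with no background splitting
before the experiment.

For example, take $D=10^{100}$, $d=D/2$, $\delta=10^{-20}$ and $t=10^{10}$, so
that $\eta\approx\ln2$. If $N(0)\le10^{40}$, the bound is below
$3\times10^{-8}$ for every outcome with $q\ge10^{-20}$. There are then about
$10^{70}$ worlds, far fewer than $D$, and the expected growth of the total
interference $I$ is below $10^{-37}$.

\subsection{Conclusion}

In the unitary models solved here, inexact decoherence slows the splitting of
small worlds. Large worlds go on dividing until the worlds of every outcome
have the same average size, and since measure is conserved, their numbers then
follow the Born rule. This gives an exact limit in place of Hanson's
approximate one. It needs no diffusion approximation, no conjecture on the
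location of the mangling region, and no change to the Schr\"odinger equation.

Several assumptions remain. Worlds are counted equally, and they meet events at
a common rate. The rule that a swamped event does not split a world is part of
the definition of a world, and has not been derived from a model of an
observer. It implies that most background events go unrecorded at late times.
At fixed $D$ the worlds also eventually outnumber the dimensions, so it is the
finite time bounds that apply while all worlds can have distinct records.
Finally, Haar randomness ignores spatial locality, and it remains open whether
local Hamiltonians with local events behave in the same way.

\end{document}
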